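\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\conv}{\textup{conv}}
\newcommand{\diam}{\textup{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Undecidability of the Lyusternik region in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
F. Barthe and M. Madiman introduced the Lyusternik region $\Lambda_n(m)$, which records the possible volumes of all partial Minkowski sums of $m$ compact sets in $\R^n$. They described it for $m=2$ and asked for a characterization when $m\geq3$. In this paper we will show that in general there is no effective characterization, even on the line. For every $m$ larger than an absolute constant and every $n\geq1$, no algorithm decides whether an integer vector belongs to $\Lambda_n(m)$, and no computable list of polynomial inequalities describes the region. We will also show that for every $m\geq3$ neither the region nor its closure is semialgebraic.
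\end{abstract}
\textbf{Classification Code.} 52A40, 03D35

\section{Introduction}

\noindent The basic relation between volume and Minkowski addition is the inequality of Brunn and Minkowski, which L. Lyusternik carried over from convex sets to compact sets. We write $|A|$ for the Lebesgue measure of $A$. A proof of the equality statement can be found in \cite[Section 8]{BZ}.

\begin{theorem}[The Brunn-Minkowski-Lyusternik inequality \cite{Lusternik}]\label{BML}
Non-empty compact sets $A,B\subset\R^n$ satisfy
\begin{equation*}
|A+B|^{\frac1n}\geq|A|^{\frac1n}+|B|^{\frac1n}.
\end{equation*}
If $|A|,|B|>0$, then equality holds exactly when $A$ and $B$ are homothetic convex bodies.
\end{theorem}

To study all relations of this kind at once, Barthe and Madiman \cite{BM} attached to non-empty compact sets $A_1,\dots,A_m\subset\R^n$ the vector
\begin{equation*}
v(S)=\left|\sum_{i\in S}A_i\right|,\qquad S\subseteq[m]:=\{1,\dots,m\},
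\end{equation*}
with $v(\varnothing)=0$. The set of all vectors obtained in this way is the \textit{Lyusternik region} $\Lambda_n(m)\subset\R^{2^m}$. Three lines of earlier work bear on its structure.

\textbf{1. Inequalities for three or more sets:} Bobkov, Madiman and Wang \cite{BMW} conjectured that $v^{1/n}$ is fractionally superadditive. This fails for $n\geq12$ by \cite{FMMZ} and for $n\geq7$ by \cite{FLZ}. Barthe and Madiman proved that $v$ itself is fractionally superadditive in every dimension, and that these inequalities do not describe the region when $m\geq3$. Meyer \cite{Meyer} showed that $\Lambda_n(m)$ is not closed when $m\geq3$.

\textbf{2. Mixed volumes:} For convex sets the corresponding question is the Heine-Shephard problem of recognizing lists of mixed volumes. The recent preprint \cite{HS} shows that this is undecidable for $25$ or more bodies in dimension at least $3$. In that setting there is still a description by an infinite list of inequalities, and the non-realizable lists are computably enumerable. Sums of repeated convex bodies determine their mixed volumes, so for $n\geq3$ this work already points to undecidability for $\Lambda_n(m)$. It gives no information on the line, where mixed volumes are just lengths, and it leaves room for a computable list of inequalities.

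\textbf{3. Entropies and densities:} Recognizing the joint entropies of random variables leads to undecidable problems \cite{KY,CTLi,Yashfe}. Hatami and Norin \cite{HN} used Hilbert's tenth problem to show that inequalities between graph densities are undecidable, and Y. Li \cite{YLi} did the same for densities and additive energies in abelian groups.

For two sets the Lyusternik region is known, and Theorem \ref{BML} is the only constraint.

\begin{theorem}[Barthe and Madiman \cite{BM}]\label{two_sets}
For every $n\geq1$,
\begin{equation*}
\Lambda_n(2)=\left\{(0,a,b,c)\in[0,\infty)^4:c^{\frac1n}\geq a^{\frac1n}+b^{\frac1n}\right\}.
\end{equation*}
\end{theorem}

The central open problem of \cite{BM} is to characterize $\Lambda_n(m)$ for $m\geq3$. Our objective is to show that this problem has no effective solution. We begin with dimension one.

\begin{theorem}\label{dimension_1}
There is an absolute constant $m_0$ such that for every $m\geq m_0$ the set of integer vectors outside $\Lambda_1(m)$ is not computably enumerable. In particular, no algorithm decides whether a given integer vector belongs to $\Lambda_1(m)$.
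\end{theorem}

Four more sets are enough to reach every other dimension.

\begin{theorem}\label{dimension_n}
Let $n\geq2$ and $m\geq m_0+4$. Then the set of integer vectors outside $\Lambda_n(m)$ is not computably enumerable.
\end{theorem}

Suppose that $\Lambda_n(m)$ were the solution set of a computable sequence of conditions, each a Boolean combination of polynomial inequalities with rational coefficients. We could then enumerate the integer vectors outside the region by searching for a violated condition. So, in contrast with the case of mixed volumes, no such description exists.

The constant $m_0$ is very large. The last theorem shows that a finite description like that of Theorem \ref{two_sets} is already impossible for three sets, and that taking the closure does not help.

\begin{theorem}\label{few_sets}
Let $n\geq1$, and let $\Lambda$ be either $\Lambda_n(m)$ or its closure.
\begin{enumerate}
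\item If $m\geq3$, then $\Lambda$ is not semialgebraic.
\item If $m\geq11$, then no algorithm decides whether a given polynomial with integer coefficients is strictly positive on $\Lambda$.
\end{enumerate}
\end{theorem}

We do not determine whether membership is decidable in $\Lambda_n(3)$, or in the closure of $\Lambda_n(m)$ for large $m$. After two preparatory sections, the three theorems are proved in the order stated.

\section{Notation and definitions}\label{notation}

All sets that we add are non-empty and compact. A tuple of sets \textit{realizes} $v$ if $v$ is its vector of volumes. Translating any one of the sets, or replacing all of them by their negatives, does not change this vector. Dilating the sets shows that $\Lambda_n(m)$ is a cone. If $m'>m$, then
\begin{equation}\label{padding}
v\in\Lambda_n(m)\quad\text{if and only if}\quad\big(S\mapsto v(S\cap[m])\big)\in\Lambda_n(m'),
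\end{equation}
since we can add singletons or discard the extra sets. The same is true for the closures.

The \textit{gaps} of a compact set $A\subset\R$ are the components of $\conv(A)\setminus A$. We write $\langle z\rangle:=z-\lfloor z\rfloor$ and $x_+:=\max(x,0)$, and we fix
\begin{equation*}
\eta:=\frac1{100}.
\end{equation*}

A \textit{two-counter machine} has finitely many states, an initial state $q_0$, and two counters with values in $\{0,1,2,\dots\}$. Each state carries one instruction. It may halt. It may \textit{increment} a specified counter and go to a state $q'$. Or it may \textit{test} a specified counter: if the counter is zero it goes to $q'$, and otherwise it subtracts one and goes to $q''$. Configurations are written $(q,i,j)$. By a theorem of Minsky \cite[Chapter 14]{Minsky}, there is a machine for which the set of $N$ such that the run from $(q_0,N,0)$ halts is not computable. We fix such a machine and define
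\begin{equation*}
\mathcal N:=\{N\geq100:\text{the counters stay bounded in the run from }(q_0,N,0)\}.
\end{equation*}
A run is bounded exactly when it halts or repeats a configuration, so $\mathcal N$ is computably enumerable. It is not computable, because for a bounded run we can find out which of these two events occurs. Hence \textit{the set of integers $N\geq100$ outside $\mathcal N$ is not computably enumerable.}

The link between machines and sumsets is a coloring problem for three rotations of the circle.

\begin{definition}
A \textit{transition system} consists of a finite set $\Sigma$ and a set $\mathcal F\subseteq[3]\times\Sigma\times\Sigma\times\{0,1\}$ of forbidden transitions. A \textit{solution} with angles $\theta\in[0,1]^3$ is a measurable function $f:[0,1)\to\Sigma$ such that for each $i\in[3]$ and almost every $z$,
\begin{equation*}
\big(i,\,f(z),\,f(\langle z+\theta_i\rangle),\,\lfloor z+\theta_i\rfloor\big)\notin\mathcal F.
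\end{equation*}
\end{definition}

It is convenient to allow conditions that involve more than two points. Put $\Omega:=\{-4,\dots,4\}^3$.

\begin{definition}
A \textit{local rule} consists of a finite alphabet $\Gamma$ and a finite set $\mathcal P$ of maps $\Omega\to\Gamma\times\Z$. A \textit{solution} with angles $\theta\in[0,1]^3$ is a measurable function $g:[0,1)\to\Gamma$ such that for almost every $z$ the map
\begin{equation}\label{pattern}
w\mapsto\big(g(\langle z+w\cdot\theta\rangle),\,\lfloor z+w\cdot\theta\rfloor\big)
\end{equation}
belongs to $\mathcal P$.
\end{definition}

Every local rule can be replaced by a transition system which has solutions, and step function solutions, for the same angles. The justification is given in Section \ref{recoding}.

\section{Initial observations}\label{observations}

The equality case of Theorem \ref{BML} lets us force a set to be an interval by prescribing volumes. The next lemma shows how intervals can then be used to measure other sets.

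\begin{lemma}\label{measuring}
Let $A\subset\R$ be compact and let $J$ be a compact interval of length $s>0$.
\begin{enumerate}
\item[(a)] $|A+J|=\diam(A)+s$ if and only if every gap of $A$ has length at most $s$.
\item[(b)] If $|A+J|=s+d$ with $d<s$, then $\diam(A)=d$.
\item[(c)] If $A$ contains $r$ points at mutual distances greater than $s$, and $|A+J|=rs$, then $A$ has no other points.
\item[(d)] If $|A+[0,s]|=\diam(A)-4+2s$ for both $s=\eta$ and $s=2\eta$, then $A$ has a gap of length $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing over the lengths $g$ of the gaps, we have
\begin{equation}\label{gap_formula}
|A+J|=\diam(A)+s-\sum_g(g-s)_+.
\end{equation}
This proves (a). A gap longer than $s$ would give $|A+J|\geq2s$, so (b) follows from (a). In (c) the given points produce $r$ disjoint translates of $J$. A different translate cannot lie in their union, so it would add positive measure.

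In (d) we have $\sum(g-\eta)_+=4-\eta$ and $\sum(g-2\eta)_+=4-2\eta$. Some gap is therefore longer than $2\eta$, and it accounts for the whole difference $\eta$ between the two sums. All other gaps then have length at most $\eta$, and this one has length $4$.
\end{proof}

A second equality condition excludes patterns from the complement of a set.

\begin{lemma}\label{covering}
Let $Q>0$, let $X$ be compact with $\conv(X)=[-3Q,3Q]$, and put $H:=\conv(X)\setminus X$.
\begin{enumerate}
\item[(a)] If $|X+\{0,2Q\}|=8Q$, then $H\subseteq(-Q,Q)$.
\item[(b)] Suppose that $H\subseteq(-Q,Q)$ and that $A$ is finite with $\diam(A)\leq2Q$. Then
\begin{equation*}
\conv(X+A)\setminus(X+A)=\{y:y-A\subseteq H\}.
\end{equation*}
This set is open, so it is empty if it has measure zero. In particular $|X+A|=6Q+\diam(A)$ if and only if $H$ contains no translate of $-A$.
\end{enumerate}
\end{lemma}

\begin{proof}
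In (a) the closed set $X\cup(X+2Q)$ has full measure in $[-3Q,5Q]$, so it equals this interval. The part $[-3Q,-Q)$ can only come from $X$, and the part $(3Q,5Q]$ can only come from $X+2Q$. Thus $X\supseteq[-3Q,-Q]\cup[Q,3Q]$.

In (b), let $y\in\conv(X+A)\setminus(X+A)$. Then $y-A$ misses $X$, while its convex hull meets $\conv(X)$ and has length at most $2Q$. One of its endpoints therefore lies in $\conv(X)$, and so in $H$. It follows that all of $y-A$ lies in $\conv(X)$, and so in $H$. The reverse inclusion is immediate.
\end{proof}

\textbf{Outline of the proof of Theorem \ref{dimension_1}:} We first build a transition system which, for $\theta_3=1/N$, has a solution for some $\theta_1,\theta_2$ exactly when $N\in\mathcal N$. We then store a solution in the complement $H$ of one set $X$. The integers $t$ with $z+t\in H$ will record the symbol $f(z)$. The transitions are checked by adding sets of two or three points to $X$ and applying Lemma \ref{covering}.

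The main difficulty is that \textit{all} $2^m$ volumes must be written down from $N$ alone, without knowing the solution. For sums containing $X$ this is possible because almost all of them are intervals. But the angles $\theta_1,\theta_2$ depend on the size of the computation, so they must not be visible in any volume. We will hide each of them in the middle point of a three-point set.

\section{Proof of Theorem \ref{dimension_1}}

We start with the transition system. It uses the classical picture of a counter machine as a particle that moves in a quadrant and detects the two walls. Here the counter values $(i,j)$ will correspond to the point $z_0+ia+jb$.

\begin{proposition}\label{machine}
There is a transition system with the following properties for every integer $N\geq100$.
\begin{enumerate}
\item[(a)] If $N\in\mathcal N$, then it has a step function solution with angles satisfying
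\begin{equation}\label{range}
|\theta_1-\tfrac14|\leq\eta,\qquad|\theta_2-\tfrac12|\leq\eta,\qquad\theta_3=\tfrac1N.
\end{equation}
\item[(b)] If it has a solution for some $\theta\in[0,1]^3$ with $\theta_3=1/N$, then $N\in\mathcal N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Section \ref{recoding} it is enough to give a local rule. Put
\begin{equation*}
a:=4\theta_1-1,\qquad b:=2\theta_2-1,\qquad c:=\theta_3.
\end{equation*}
The unknown function records membership in $1$-periodic measurable sets $Y_1,Y_2,V,W_*$, and $W_q$ for each state $q$. We require the following for almost every $z\in[0,1)$.
\begin{enumerate}
\item[(R1)] $z+a$ and $z+b$ lie in $[0,2)$. Exactly one of $z,z+a$ lies in $Y_1$, and exactly one of $z,z+b$ lies in $Y_2$.
\item[(R2)] $z\in V\iff z+b\in V\iff z+c\in V$. If $z-a<0$, then $z\in V\cap W_*$.
\item[(R3)] If $z\in W_*$, then $z+a\notin V$. Moreover $z+a+c$ lies in $W_*$ if it is less than $1$, and in $W_{q_0}$ otherwise.
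\item[(R4)] If $z\in W_q$, then the instruction of $q$ imposes the following.
\begin{itemize}
\item Increment of the first counter: $z+a\in W_{q'}\setminus V$.
\item Increment of the second counter: $z+b<1$ and $z+b\in W_{q'}$.
\item Test of the first counter: $z\in W_{q'}$ if $z\in V$, and $z-a\in W_{q''}$ otherwise.
\item Test of the second counter: $z\in W_{q'}$ if $z-b<0$, and $z-b\in W_{q''}$ otherwise.
\end{itemize}
\end{enumerate}
Each point mentioned has the form $z+w\cdot\theta$ plus a fixed integer, with $w\in\Omega$. Each inequality is a condition on an integer part. So this is a local rule, and it does not depend on $N$.

To prove (a), choose an even integer $M>N$ larger than all counter values in the run. Take
\begin{equation*}
c=\frac1N,\qquad b=\frac cM,\qquad a=\frac bM,
\end{equation*}
so that (\ref{range}) holds. Define
\begin{gather*}
Y_1:=[0,a)+2a\Z,\qquad Y_2:=[0,b)+2b\Z,\qquad V:=[0,a)+b\Z,\\
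W_*:=\bigcup_{0\leq k<N}\big([0,a)+k(a+c)+\Z\big),\qquad W_q:=\bigcup_{(i,j)}\big([0,a)+ia+jb+\Z\big),
\end{gather*}
where the last union runs over the configurations $(q,i,j)$ of the run. These sets are $1$-periodic, and (R1) and (R2) hold. Rule (R3) holds because $Na<b<c$ and $Nc=1$. For $0\leq i,j<M$, a point of $[0,a)+ia+jb$ is less than $c$. It lies in $V$ exactly when $i=0$, and it is less than $b$ exactly when $j=0$. This gives (R4).

To prove (b), note first that (R1) forces $0<a,b<1$. Choose $z_0\in(0,\min(a,b,c))$ such that the rules hold at $\langle y\rangle$ for every $y\in z_0+a\Z+b\Z+c\Z$. Let $t\in\{b,c\}$, and let $i\geq1$ be least with $z_0+ia\geq t$. Then $z_0+ia-t\in[0,a)$, so $z_0+ia\in V$ by (R2). Hence there is a least $i^*\geq1$ with $z_0+i^*a\in V$, and
\begin{equation}\label{small}
z_0+ia<\min(b,c)\qquad(0\leq i<i^*).
\end{equation}
By (R2), for $0\leq i\leq i^*$ and all integers $j,k$,
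\begin{equation}\label{wall}
z_0+ia+jb+kc\in V\iff i\in\{0,i^*\}.
\end{equation}

We have $z_0\in W_*$. Suppose that $k<N$, $k<i^*$, and $z_0+k(a+c)\in W_*\cap[0,1)$. Then (R3) and (\ref{wall}) give $k+1<i^*$. By (\ref{small}) the point $z_0+(k+1)(a+c)$ lies strictly between $(k+1)c$ and $(k+2)c$, so it is less than $1$ exactly when $k+1<N$. After $N$ steps we obtain $N<i^*$ and $z_0+Na\in W_{q_0}$.

We now claim that every configuration $(q,i,j)$ of the run satisfies
\begin{equation*}
i<i^*\qquad\text{and}\qquad z:=z_0+ia+jb\in W_q\cap[0,1).
\end{equation*}
We have just shown this for $(q_0,N,0)$. If it holds for one configuration, then (\ref{small}) and (\ref{wall}) show that $z\in V$ exactly when $i=0$, and $z<b$ exactly when $j=0$. So (R4) passes the claim to the next configuration after a test, and also after an increment of the second counter. For an increment of the first counter, $z+a\notin V$ gives $i+1<i^*$. It also gives $z+a<1$, since otherwise $z+a-1\in[0,a)$ would lie in $V$. This proves the claim. Thus $i<i^*$ and $j<1/b$ throughout the run, and $N\in\mathcal N$.
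\end{proof}

From now on $(\Sigma,\mathcal F)$ is the system of Proposition \ref{machine}. We assign integer positions to its data. Spacing such positions so that their differences identify them is a familiar device for circulant graphs \cite{CGV} and translational tilings \cite{GT}.

Choose distinct powers $100^k$, $k\geq1$, and call them $e_1,e_2,e_3$, $p_\sigma$ for $\sigma\in\Sigma$, and $x_\phi$ for $\phi\in\mathcal F$. The \textit{block} of $\phi=(i,\sigma,\tau,\kappa)$ consists of
\begin{itemize}
\item the \textit{source} $x_\phi$, and a second source $x_\phi+2e_i+1$ if $i\leq2$;
\item the \textit{target} $x_\phi+e_i+\kappa$.
\end{itemize}
We say that $\sigma$ \textit{activates} the sources and that $\tau$ activates the target. Let $T$ be the union of the blocks. For each $t\in T$ choose a new power $t^*$, and let $Q$ be a power of $100$ larger than all those chosen. Put
\begin{gather*}
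U:=\{p_\sigma:\sigma\in\Sigma\}\cup T\cup\{t^*:t\in T\},\\
G:=\{-Q,-Q+1,-Q+2,-Q+3\},\qquad h:=5+\#T.
\end{gather*}
Then $U\subset[100,Q/10)$. The following pairs are called \textit{conflicts}:
\begin{equation*}
\{p_\sigma,p_\tau\}\text{ with }\sigma\neq\tau,\qquad\{t,t^*\},\qquad\{p_\sigma,t^*\}\text{ with $\sigma$ activating $t$}.
\end{equation*}
Let $\Delta$ be the set of distances between distinct points of $G\cup U$ that do not form a conflict. All elements of $\Delta$ are less than $2Q$.

\begin{lemma}\label{positions}
The positions have the following properties.
\begin{enumerate}
\item[(a)] The distance between the two points of a conflict is not in $\Delta$.
\item[(b)] If $t$ is an integer and $t-G\subseteq\Delta$, then $t\in U$.
\item[(c)] Let $i\in[3]$ and $\kappa\in\{0,1\}$. Suppose that $t$ and $t+e_i+\kappa$ lie in $G\cup U$, and that $t+2e_i+1$ does too if $i\leq2$. Then these points are the block of some $(i,\sigma,\tau,\kappa)\in\mathcal F$, with target $t+e_i+\kappa$.
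\end{enumerate}
\end{lemma}

\begin{proof}
An integer has at most one expansion $\sum_{k\geq0}\varepsilon_k100^k$ with integer digits $|\varepsilon_k|\leq10$. Each point of $U$ involves exactly one of the powers $p_\sigma,x_\phi,t^*$, which we call its label. Two points share a label only if they are in the same block. Distances within $G$ are at most $3$, and distances between $G$ and $U$ exceed $Q$. Distances within $U$ lie in $[99,Q/10)$ and are congruent to $0$ or $\pm1$ modulo $100$.

A conflict $\{u,u'\}$ contains a point $u$ that shares its label with no other point. If $u-u'=w-w'$ with $w,w'\in U$, then comparing the digits at this label gives $w=u$, and so $w'=u'$. This proves (a).

By the description of the distances, the only sets of four consecutive integers in $\Delta$ are the sets $u-G$ with $u\in U$. This proves (b).

In (c) the differences between the points lie in $(3,Q)$ and involve no label. The points therefore lie in one block. The differences in the block of $(i',\sigma,\tau,\kappa')$ are $e_{i'}+\kappa'$ and, when $i'\leq2$, also $e_{i'}+1-\kappa'$ and $2e_{i'}+1$. Comparing digits gives $i'=i$, identifies the sources, and then gives $\kappa'=\kappa$.
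\end{proof}

We can now list the sets. Let $N\geq100$ and $\theta_1,\theta_2\in[0,1]$. The \textit{auxiliary sets} are the five intervals
\begin{equation*}
I=I'=[0,\eta],\qquad J_1=[0,e_1+1],\qquad J_2=[0,e_2+1],\qquad L=[0,7Q],
\end{equation*}
and the finite sets
\begin{gather*}
D_d=\{0,d\}\quad(d\in[2Q]\setminus\Delta),\qquad B_3=-\{0,\,e_3+1/N\},\\
B_i=-\{0,\,e_i+\theta_i,\,2e_i+1\}\quad(i=1,2).
\end{gather*}
There will be one more set, $X$. Let $m_0$ be the total number of sets, which does not depend on $N$. We use the names of the sets as indices.

\begin{lemma}\label{hidden}
Fix $N\geq100$. The volume of any sum of distinct members of the auxiliary list is the same for all $\theta_1,\theta_2$ satisfying (\ref{range}).
\end{lemma}

\begin{proof}
If no interval occurs, the volume is zero. Suppose that one does. For $i=1,2$ the gaps of $B_i$ have length at most $e_i+1$. So if $B_i$ occurs together with $J_i$ or $L$, we may replace it by $\conv(B_i)$, which is a fixed interval of integer length. After these replacements the sum is a translate of $[0,\lambda]+P$ plus those of $B_1,B_2$ that remain. Here $\lambda\in\Z+\{0,\eta,2\eta\}$, and $P\subset\Z+\{0,-1/N\}$ is a sum of two-point sets (or is $\{0\}$). In particular $P$ is centrally symmetric. If neither set remains, there is nothing to prove.

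Suppose that exactly one set $B_i$ remains, and let $\varphi(\theta_i)$ be the volume. The sum is a finite union of intervals. Some of them are fixed, with endpoints within $3\eta$ of $\Z$. The others move together, with endpoints within $3\eta$ of $\Z-\theta_i$. For $\theta_i\in[\frac1{10},\frac9{10}]$ no moving endpoint meets a fixed one, so $\varphi$ is affine on this range. Replacing $\theta_i$ by $1-\theta_i$ reflects $B_i$, up to translation, and $[0,\lambda]+P$ is symmetric. Hence $\varphi(\theta_i)=\varphi(1-\theta_i)$, and $\varphi$ is constant on this range.

Suppose that both sets remain. Then none of $J_1,J_2,L$ occurs, so $\lambda\leq2\eta$. Split the sum into four pieces, according to which of the two middle points are used. Each piece is a translate of a set that does not depend on $\theta_1,\theta_2$. By (\ref{range}) the pieces lie within $5\eta$ of $\Z$, $\Z-\frac14$, $\Z-\frac12$ and $\Z-\frac34$ respectively. They are therefore disjoint, and the volume is constant.
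\end{proof}

Define a vector $v_N$ as follows. If $X\notin S$, let $v_N(S)$ be the volume of the corresponding sum of auxiliary sets with $\theta_1=\frac14$ and $\theta_2=\frac12$. Set
\begin{gather*}
v_N(\{X\})=6Q-h,\qquad v_N(\{X,I\})=v_N(\{X,I'\})=6Q-4+2\eta,\\
v_N(\{X,I,I'\})=6Q-4+4\eta,
\end{gather*}
and for every other $S$ containing $X$ set
\begin{equation}\label{full}
v_N(S)=6Q+\sum_{A\in S\setminus\{X\}}\diam(A).
\end{equation}
Then $100Nv_N$ is an integer vector that can be computed from $N$.

\begin{lemma}\label{complete}
If $N\in\mathcal N$, then $v_N$ is realized by the auxiliary sets, for suitable $\theta_1,\theta_2$, and a set $X$ of diameter $6Q$.
\end{lemma}

\begin{proof}
Take $\theta$ and a step function $f$ from Proposition \ref{machine}(a). By Lemma \ref{hidden} the sums without $X$ have the required volumes. For $z\in[0,1)$ put
\begin{equation*}
H(z):=G\cup\{p_{f(z)}\}\cup\{t\in T:f(z)\text{ activates }t\}\cup\{t^*:f(z)\text{ does not activate }t\}.
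\end{equation*}
This set has $h$ elements and contains no conflict. The set $\{z+t:z\in[0,1),\ t\in H(z)\}$ is a finite union of intervals of total length $h$. Let $H$ be its interior with the positive multiples of $\eta$ removed, and let
\begin{equation*}
X:=[-3Q,3Q]\setminus H.
\end{equation*}
Then $H\subset(-Q,Q)$ and $|X|=6Q-h$. One gap of $X$ is $(-Q,-Q+4)$, and all others have length at most $\eta$. By (\ref{gap_formula}) the sums of $X$ with $I$, $I'$ and $I+I'$ have the required volumes.

We claim that $X+A$ is an interval for every other auxiliary set $A$. For $J_1,J_2,L$ this is clear. For the finite sets we use Lemma \ref{covering}(b). Two points of $H$ at a positive integer distance have their integer parts in the same $H(z)$, so that distance is in $\Delta$. This deals with the sets $D_d$.

Suppose that $z+t-B_i\subseteq H$, where $z\in[0,1)$ and $t\in\Z$. Put $z':=\langle z+\theta_i\rangle$ and $\kappa:=\lfloor z+\theta_i\rfloor$. Then $t\in H(z)$ and $t+e_i+\kappa\in H(z')$, and also $t+2e_i+1\in H(z)$ if $i\leq2$. By Lemma \ref{positions}(c) these points form a block. Its sources are activated by $f(z)$ and its target by $f(z')$, so $(i,f(z),f(z'),\kappa)\in\mathcal F$. This happens only for a null set of $z$, and the claim follows.

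Each of these intervals has length at least $6Q$, and no auxiliary set has a gap longer than $2Q$. Adding further auxiliary sets therefore again gives an interval, which proves (\ref{full}).
\end{proof}

\begin{lemma}\label{sound}
If $N\geq100$ and $v_N\in\Lambda_1(m_0)$, then $N\in\mathcal N$.
\end{lemma}

\begin{proof}
Take any compact sets realizing $v_N$, and call them by the names of their indices.

\textbf{The auxiliary sets:} Each of $I,I',J_1,J_2$ gives equality in Theorem \ref{BML} when added to $L$. So these five sets are intervals of the intended lengths. Lemma \ref{measuring}(b), applied with $L$, shows that all remaining auxiliary sets have the intended diameters and that $\diam(X)=6Q$. Lemma \ref{measuring}(c), applied with $I$, shows that $B_3$ and each $D_d$ have exactly two points.

Let $i\leq2$. The value of $|B_i+J_i|$ shows that the gaps of $B_i$ have length at most $e_i+1$. So $B_i$ has a point at distance at least $1$ from both of its endpoints. Since $|B_i+I|=3\eta$, it has exactly three points. The bound on the gaps now shows that $-B_i$ is a translate of $\{0,e_i+\theta_i,2e_i+1\}$ for some $\theta_i\in[0,1]$. Put $\theta_3:=1/N$.

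\textbf{The position of the gaps:} Let $H:=\conv(X)\setminus X$, so that $|H|=h$. Since $D_{2Q}$ is one of our sets, Lemma \ref{covering} and (\ref{full}) show that $H$ lies in an open interval of length $2Q$, and that $H$ contains no translate of any $-D_d$ or $-B_i$. In particular,
\begin{equation}\label{distances}
\text{every positive integer distance between points of $H$ belongs to $\Delta$.}
\end{equation}
By Lemma \ref{measuring}(d), $X$ has a gap of length $4$. Translate $X$ so that this gap is $(-Q,-Q+4)$.

Suppose that $z+t\in H$ lies to the right of the gap, with $z\in(0,1)$ and $t\in\Z$. Since $z+G\subseteq H$, we get $t-G\subseteq\Delta$ from (\ref{distances}). By Lemma \ref{positions}(b), $t\in U$. As $H$ is open, it follows that if $H$ has points to the right of the gap, then it has such points at distance more than $Q$ from the gap. By symmetry the same is true on the left. Both cannot happen, because $\diam(H)\leq2Q$. Replacing all sets by their negatives at the start if necessary, we may assume that $H$ has no points to the left of the gap.

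\textbf{The solution:} For $z\in(0,1)$ let $H(z):=\{t\in\Z:z+t\in H\}$. We have shown that $H(z)\subseteq G\cup U$. By (\ref{distances}) and Lemma \ref{positions}(a), $H(z)$ contains no conflict. It therefore contains at most one point $p_\sigma$, and at most one point of each pair $\{t,t^*\}$. Thus $\#H(z)\leq h$. But
\begin{equation*}
\int_0^1\#H(z)\,dz=|H|=h,
\end{equation*}
so $\#H(z)=h$ for almost every $z$. For such $z$ the set $H(z)$ contains exactly one $p_\sigma$, and we define $f(z):=\sigma$. This function is measurable. If $f(z)$ activates $t$, then $t^*\notin H(z)$, and the count forces $t\in H(z)$.

Let $f$ be defined at both $z$ and $z':=\langle z+\theta_i\rangle$, and put $\kappa:=\lfloor z+\theta_i\rfloor$. Suppose that $\phi=(i,f(z),f(z'),\kappa)$ is forbidden. Then the sources of its block lie in $H(z)$ and its target lies in $H(z')$. Since
\begin{equation*}
z'+x_\phi+e_i+\kappa=z+x_\phi+e_i+\theta_i,
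\end{equation*}
the set $H$ contains a translate of $-B_i$, which is a contradiction. So $f$ is a solution, and $N\in\mathcal N$ by Proposition \ref{machine}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension_1}]
By Lemmas \ref{complete} and \ref{sound}, for $N\geq100$ the integer vector $100Nv_N$ lies in $\Lambda_1(m_0)$ if and only if $N\in\mathcal N$. An enumeration of the integer vectors outside $\Lambda_1(m_0)$ would thus enumerate the integers $N\geq100$ outside $\mathcal N$, which is impossible. The case $m>m_0$ follows from (\ref{padding}).
\end{proof}

\section{Proof of Theorem \ref{dimension_n}}

We will add four sets $C,E,K,K'$ whose volumes force all the other sets to lie on parallel lines. Let $v$ be a vector indexed by the subsets of $[m]$, with $v(\varnothing)=0$. Let $\ell>0$ and $d_1,\dots,d_m\in[0,\ell]$. For $S\subseteq[m]$ and $R\subseteq\{C,E,K,K'\}$ put
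\begin{equation*}
j:=\#(R\cap\{C,K,K'\}),\qquad k:=\#(R\cap\{E,K,K'\}),
\end{equation*}
and define
\begin{equation*}
\tilde v(S\cup R):=
\begin{cases}
j^{n-1}\,v(S)&\text{if }k=0,\\
j^{n-1}\left(k\ell+\sum_{i\in S}d_i\right)&\text{if }k\geq1.
\end{cases}
\end{equation*}

\begin{lemma}\label{lifting}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] If $v$ is realized by subsets of $\R$ with diameters $d_1,\dots,d_m$, then $\tilde v\in\Lambda_n(m+4)$.
\item[(b)] If $\tilde v\in\Lambda_n(m+4)$, then $v\in\Lambda_1(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), place the given sets on the first coordinate axis, and take
\begin{equation*}
C=\{0\}\times[0,1]^{n-1},\qquad E=[0,\ell]\times\{0\}^{n-1},\qquad K=K'=C+E.
\end{equation*}
Every sum is the product of a subset of $\R$ with $[0,j]^{n-1}$. When $k\geq1$, this subset is an interval of length $k\ell+\sum_{i\in S}d_i$.

For (b), let $A_1,\dots,A_m,C,E,K,K'$ realize $\tilde v$. We have
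\begin{equation*}
|K|=|K'|=|C+E|=\ell,\qquad|K+K'|=|K+C+E|=2^n\ell.
\end{equation*}
By Theorem \ref{BML} we may translate so that $K=K'=C+E$ is a convex body. Put $\hat E:=\conv(E)$. Convexity of $C+E$ gives $K=C+\hat E$, and then
\begin{equation*}
K+E=C+\hat E+E=K+\hat E.
\end{equation*}

By Minkowski's theorem \cite[Section 5.1]{Schneider}, $p(t):=|K+t\hat E|$ is a polynomial in $t\geq0$ with non-negative coefficients, and its degree is $\dim\hat E$. The prescribed volumes give
\begin{equation*}
p(0)=\ell,\qquad p(\tfrac12)=2^{-n}|K+K'+E|=\tfrac32\ell,\qquad p(1)=2\ell.
\end{equation*}
Hence $p(t)=\ell+t\ell$, and $\hat E$ is a segment. Apply one volume preserving linear map to all the sets, and translate, so that $\hat E=[0,\ell]\times\{0\}^{n-1}$. Let $\pi$ be the projection onto the last $n-1$ coordinates. Then $p'(0)=\ell|\pi K|$, so $|\pi K|=1$.

Over $y\in\pi K=\pi C$, the fiber of $K$ is $C_y+[0,\ell]$, where $C_y$ is the fiber of $C$. Its length is at least $\ell$, with equality only when $C_y$ is a point. Since $|K|=\ell$, the set $C_y$ is a point for almost every $y\in\pi C$.

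Next, apply Theorem \ref{BML} on each fiber of $K+A_i$. This gives
\begin{equation*}
\ell=|K+A_i+\hat E|-|K+A_i|\geq\ell\,|\pi K+\pi A_i|.
\end{equation*}
The union of two different translates of the convex body $\pi K$ has measure greater than $1$. So $\pi A_i$ is a point, and we may translate each $A_i$ into the first axis. By Fubini's theorem, the one-dimensional measure of $\sum_{i\in S}A_i$ equals $|C+\sum_{i\in S}A_i|=v(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension_n}]
Apply the construction to $v_N$, with $\ell=7Q$ and with the diameters of the sets in Lemma \ref{complete}. These diameters do not depend on $\theta_1,\theta_2$, so $100N\tilde v_N$ is an integer vector computable from $N$. By Lemmas \ref{complete}, \ref{sound} and \ref{lifting}, it lies in $\Lambda_n(m_0+4)$ if and only if $N\in\mathcal N$. The proof ends as in dimension one.
\end{proof}

\section{Proof of Theorem \ref{few_sets}}

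Here we show that equality conditions force a volume to be an integer, even in the limit. Let $C\subset\R^n$ be a convex body, let $\|\cdot\|$ be the norm with unit ball $C-C$, and put
\begin{equation*}
\psi(w):=|C\cap(C+w/2)|-|C\cap(C+w)|.
\end{equation*}
This function is continuous. Integrating over lines parallel to $w\neq0$ shows that $s\mapsto|C\cap(C+sw)|$ strictly decreases for $s\geq0$ until it vanishes, which happens at $s=1/\|w\|$. So $\psi\geq0$, and $\psi(w)>0$ when $0<\|w\|<2$. The next lemma is a monotonicity property of parallel volumes going back to Kneser \cite{Kneser}, with one error term retained.

\begin{lemma}\label{kneser}
Let $F\subset\R^n$ be finite. Then $t^{-n}|F+tC|$ is non-increasing in $t>0$, and for all $y,y'\in F$,
\begin{equation*}
2^{-n}|F+2C|\leq|F+C|-\psi(y-y').
\end{equation*}
\end{lemma}

\begin{proof}
List the points of $F$ as $y_1,y_2,\dots$. Then
\begin{equation*}
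t^{-n}|F+tC|=\sum_k\left|C\setminus\bigcup_{j<k}\left(C+\frac{y_j-y_k}t\right)\right|.
\end{equation*}
By convexity the set $C\cap(C+w/t)$ grows with $t$, so every term is non-increasing. Between $t=1$ and $t=2$ the term with $k=2$ drops by $\psi(y_1-y_2)$. If $y\neq y'$, we list these two points first.
\end{proof}

We will use the stability theorem of Figalli and Jerison \cite{FJ} in the following qualitative form. If $|K_r|\to1$, $|K_r'|\to1$ and $|K_r+K_r'|\to2^n$, then for large $r$ there are convex bodies $C_r$ with $|C_r|\to1$ that contain translates of both $K_r$ and $K_r'$.

\begin{proposition}\label{integer}
Let $K_r,K_r',F_r\subset\R^n$ be non-empty compact sets such that, as $r\to\infty$,
\begin{gather*}
|K_r|\to1,\qquad|K_r'|\to1,\qquad|K_r+K_r'|\to2^n,\\
|F_r+K_r|\to x,\qquad|F_r+K_r+K_r'|\to2^nx.
\end{gather*}
Then $x$ is a positive integer.
\end{proposition}

\begin{proof}
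By the theorems of John and Blaschke, after applying volume preserving affine maps and passing to a subsequence, the bodies $C_r$ converge to a convex body $C$ of volume $1$ with $0$ in its interior. After dilating all sets by factors tending to $1$, we may assume that $K_r,K_r'\subseteq C$. In particular $|C\setminus K_r|\to0$.

Points of $F_r$ at mutual distances greater than $1$ give disjoint translates of $K_r$, so their number is bounded independently of $r$. Hence $F_r$ is covered by a bounded number of unit balls. Fix $\delta>0$ and arbitrary points $y_r,y_r'\in F_r$. We can choose finite sets $F_r'\subseteq F_r$ of bounded cardinality that contain $y_r,y_r'$ and satisfy $F_r\subseteq F_r'+\delta C$. Then
\begin{equation*}
|F_r'+C|\leq|F_r+K_r|+\#F_r'\cdot|C\setminus K_r|=x+o(1).
\end{equation*}
By Lemma \ref{kneser},
\begin{equation*}
\begin{split}
x+o(1)&=2^{-n}|F_r+K_r+K_r'|\leq2^{-n}|F_r'+(2+\delta)C|\\
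&\leq(1+\delta/2)^n\,2^{-n}|F_r'+2C|\\
&\leq(1+\delta/2)^n\big(x+o(1)-\psi(y_r-y_r')\big).
\end{split}
\end{equation*}
Since $\delta$ and the points were arbitrary, $\psi(y-y')\to0$ uniformly over $y,y'\in F_r$.

Now fix $\delta\in(0,\frac14)$. The function $\psi$ has a positive minimum on $\{\delta\leq\|w\|\leq\frac32\}$. So for large $r$ any two points of $F_r$ are at distance less than $\delta$ or greater than $\frac32$. The set $F_r$ therefore splits into $k_r\geq1$ clusters of diameter at most $\delta$, at mutual distances at least $\frac32$. It follows that
\begin{equation*}
k_r|K_r|\leq|F_r+K_r|\leq k_r\,|C+\delta(C-C)|.
\end{equation*}
Thus $k\leq x\leq k\,|C+\delta(C-C)|$ for some positive integer $k$. Letting $\delta\to0$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few_sets}]
For $x\in\R$ define $\gamma_x$ on the subsets of $[3]$ by
\begin{gather*}
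\gamma_x(\varnothing)=\gamma_x(\{3\})=0,\qquad\gamma_x(\{1\})=\gamma_x(\{2\})=1,\qquad\gamma_x(\{1,2\})=2^n,\\
\gamma_x(\{1,3\})=\gamma_x(\{2,3\})=x,\qquad\gamma_x(\{1,2,3\})=2^nx.
\end{gather*}
If $x$ is a positive integer, then $\gamma_x$ is realized by two copies of the unit cube and a set of $x$ widely separated points. By Proposition \ref{integer}, no other $\gamma_x$ lies in the closure of $\Lambda_n(3)$. With (\ref{padding}), this shows that $\Lambda$ meets a line in an infinite discrete set. A semialgebraic subset of a line is a finite union of points and intervals, so the first statement follows.

For the second statement we pass from integer points to Hilbert's tenth problem, as in \cite{HN}. By the nine unknowns theorem of Matiyasevich, whose proof is given in \cite{Jones}, no algorithm decides whether a polynomial $P\in\Z[x_1,\dots,x_9]$ has a zero in positive integers. Given $P$, put
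\begin{equation*}
\begin{split}
\Phi(v):={}&P\big(v(\{1,3\}),\dots,v(\{1,11\})\big)^2+\big(v(\{1\})-1\big)^2+\big(v(\{2\})-1\big)^2\\
&+\big(v(\{1,2\})-2^n\big)^2+\sum_{j=3}^{11}\big(v(\{1,2,j\})-2^nv(\{1,j\})\big)^2.
\end{split}
\end{equation*}
If $P$ has such a zero, then two unit cubes and nine sets of widely separated points, together with singletons if $m>11$, give a zero of $\Phi$ in $\Lambda_n(m)$. Conversely, if $\Phi(v)=0$ for some $v$ in the closure, then the numbers $v(\{1,j\})$, $3\leq j\leq11$, are positive integers by Proposition \ref{integer}, and they form a zero of $P$. So $\Phi$ is strictly positive on $\Lambda$ exactly when $P$ has no zero in positive integers.
\end{proof}

\section{Appendix}

\subsection{The reduction from local rules to transition systems}\label{recoding}

In Proposition \ref{machine} we replaced a local rule by a transition system. This is the higher block recoding of symbolic dynamics \cite[Section 1.4]{LM}. We give the details because the integer parts must be recoded as well.

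Let $(\Gamma,\mathcal P)$ be a local rule, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\Z^3$. For $(\gamma,k)\in\Gamma\times\Z$ write $(\gamma,k)+\kappa:=(\gamma,k+\kappa)$. Let $\Sigma$ consist of the maps $\sigma\in\mathcal P$ whose integer entry at $w=0$ is zero. We forbid $(i,\sigma,\tau,\kappa)$ unless
\begin{equation}\label{overlap}
\sigma(w+\epsilon_i)=\tau(w)+\kappa\qquad\text{whenever }w,\,w+\epsilon_i\in\Omega.
\end{equation}

If $g$ solves the local rule, let $f(z)$ be the map (\ref{pattern}). For almost every $z$ it lies in $\Sigma$, and the transitions satisfy (\ref{overlap}). So $f$ solves the transition system, and it can be taken to be a step function if $g$ is one.

Conversely, let $f$ solve the transition system, and let $g(z)$ be the letter in $f(z)(0)$. We show by induction on $|w_1|+|w_2|+|w_3|$ that
\begin{equation*}
f(z)(w)=\big(g(\langle z+w\cdot\theta\rangle),\,\lfloor z+w\cdot\theta\rfloor\big)\qquad\text{for almost every }z.
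\end{equation*}
For $w=0$ this is the definition of $g$. If $w_i>0$, apply (\ref{overlap}) to the transition from $z$ to $\langle z+\theta_i\rangle$ and use the formula for $w-\epsilon_i$. If $w_i<0$, apply it to the transition from $\langle z-\theta_i\rangle$ to $z$ and use the formula for $w+\epsilon_i$. Rotations preserve null sets, so the induction goes through. Since $f(z)\in\mathcal P$, the function $g$ solves the local rule. It is a step function if $f$ is one.

\end{document}
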